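# Exponentially Small Boundary and Trap Effects in Ultra-Cold Fermionic Gases with a Compensating Rim

Claude

*Autonomous unpublished manuscript*

## Abstract

Cold-atom simulators of the 2D Hubbard model are finite and trapped. Hauck, Honerkamp and Kennes found numerically, with the real-space truncated unity functional renormalization group (TUFRG), that both features distort the superconducting instability. They left the optimal design of the trap open. We analyse the same flow equations at all system sizes, under explicit conditions on the homogeneous flow. We prove that a slowly varying confinement with $N$ sites and its minimum at the target parameters misses the bulk critical scale by at least a constant times $1/N$. We then construct a confinement with a shallow compensating rim whose errors are exponentially small. It reproduces the critical scale, and the uniform ordering pattern on a disc of radius $r$, to accuracy $\delta$. The entire lattice has radius only $r+O(\log(r/\delta))$. The construction applies to $d$-wave pairing, Néel order and ferromagnetism.

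## 1 Introduction

Fermionic atoms in optical lattices are a clean realization of the Hubbard model. Antiferromagnetic order has been seen across a whole sample [2], and recent experiments reach considerably lower temperatures [3]. The $d$-wave superfluid is a natural next target. One therefore needs to know how many sites, and which trap, are required for the cloud to show the instability of the infinite lattice.

Hauck, Honerkamp and Kennes [1] studied this question with the real-space TUFRG [4, 5], for five confinements with radii up to 35 sites. Circular hard walls and harmonic traps suppressed superconductivity. The pairing eigenvector acquired an $s$-wave admixture, and the ferromagnetic pattern did not fill the trap. Their best setup, a flat disc with a smooth wall, gave pure $d$-wave pairing only in a small central region. They recommended large flat regions with smooth walls.

Related results exist in other settings. Trap-size scaling predicts power laws in the trap size [6]. In BCS theory with a fixed pair potential, the shift of $T_c$ in a weak, slowly varying field is rigorously given by a Schrödinger ground-state energy [7], and hard walls can raise $T_c$ [8]. Smooth boundary conditions [9] and the sine-square deformation [10] reduce boundary effects by lowering the energy scale towards the edge. The latter is exact for certain free-fermion chains [11], and $L^{-2}$ scaling is reported in mean-field applications [12]. Edge potentials have recently been used to correct open bosonic chains numerically [13]. We know of no earlier construction with proven exponential accuracy for an interacting instability in two dimensions.

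Here we first determine the convergence rate of ordinary smooth traps (Theorems 1 and 2). This shows that the recipe of [1] cannot converge faster than $1/N$. Our main result, Theorem 3, removes this limit: the number of sites needed for accuracy $\delta$ drops from at least order $1/\delta$ to $O(\log^2(1/\delta))$.

Two old ideas lie behind the design. One is to read a potential off a prescribed ground state, as with the Madelung–Bohm quantum potential. The other is to tune a surface so that its extrapolation length is infinite [14]. The new step is to carry this out exactly for the coupled nonlinear flow, in which the pairing interaction itself depends on the trap.

## 2 Setup

We consider the square-lattice Hamiltonian

$$H=\sum_{x,y,\varsigma}h_{xy}c^\dagger_{x\varsigma}c_{y\varsigma}+\sum_xU_x\,n_{x\uparrow}n_{x\downarrow}.$$

The target system has $U_x=U$ and $h_{xy}=h^0_{xy}=-t_{xy}-\mu\delta_{xy}$, with nearest and next-nearest neighbour hoppings $t$ and $t'$. A confinement is described by a *profile* $u:\mathbb Z^2\to[-\frac12,1]$, which we use in two ways.

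- **(I) Trap potential.** Here $h=h^0+V(u)$, with $V(u)=(1-u)^{-2}-1$ and $U_x=U$.
- **(II) Envelope.** Here $h_{xy}=(1-u_x)(1-u_y)h^0_{xy}$ and $U_x=(1-u_x)^2U$.

In both cases $u=0$ is the target system, and sites with $u_x=1$ drop out of the lattice. Case (I) contains all setups of [1], with $\mu$ chosen as the largest local chemical potential. Case (II) is a deformation of the type used in [9, 10].

A profile is *$s$-soft* if $|u_x-u_y|\le s$ for all nearest neighbours. For example, the harmonic trap $V=a_{\rm trap}|x|^2$ is $O(\sqrt{a_{\rm trap}})$-soft. A soft wall reaches $u=1$ within a finite distance, so finite lattices are included.

## 3 Method

We use the flow of [1, 4], with a static vertex and no self-energy. Let $\mathcal B$ be a finite set of bonds that contains $0$ and is invariant under the point group. The choice in [1] is $0$ and the four nearest-neighbour bonds. The channels $X=(\mathsf P,\mathsf C,\mathsf D)$ are matrices with indices $(x,b)\in\mathbb Z^2\times\mathcal B$. They vanish at $\Lambda=\infty$ and obey

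$$\dot{\mathsf P}=-\Gamma_PL_{pp}\Gamma_P,\qquad \dot{\mathsf C}=-\Gamma_CL_{ph}\Gamma_C,\qquad \dot{\mathsf D}=2\Gamma_DL_{ph}\Gamma_D-\Gamma_CL_{ph}\Gamma_D-\Gamma_DL_{ph}\Gamma_C. \tag{1}$$

The $(x,b;y,b')$ entries of $\Gamma_P,\Gamma_C,\Gamma_D$ are $\Gamma(x,x+b;y,y+b')$, $\Gamma(x,y+b';y,x+b)$ and $\Gamma(x,y+b';x+b,y)$. The vertex $\Gamma$ is the bare interaction plus the three channels, each placed at its own index positions. Thus $\Gamma_a=X_a+U+\Pi_aX$. Because $\mathcal B$ is finite, the cross-channel term $\Pi_aX$ has finite range, and each of its entries is a sum of at most two nearby entries of $X$.

With $G(\omega)=(i\omega-h)^{-1}$, the bubbles are

$$L_{pp/ph}(x,b;y,b')=\int\nu_\Lambda(d\omega)\,G_{xy}(\omega)\,G_{x+b,y+b'}(\mp\omega).$$

We allow both cutoffs of [1]. At $T>0$, $\nu_\Lambda$ has weight $T\partial_\Lambda[\omega^4/(\omega^2+\Lambda^2)^2]$ at each Matsubara frequency. At $T=0$, $\nu_\Lambda=-(\delta_\Lambda+\delta_{-\Lambda})/2\pi$. Fix $\Lambda_0>0$. For $\Lambda\ge\Lambda_0$, only frequencies $|\omega|\ge\omega_0>0$ occur, and

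$$j(\Lambda)=\int|\nu_\Lambda|(d\omega)\,|\omega|^{-3/2}$$

is bounded and integrable on $[\Lambda_0,\infty)$.

The flow preserves the vertex symmetries $\Gamma(1,2;3,4)=\Gamma(3,4;1,2)=\Gamma(2,1;4,3)$, so the channels are real symmetric. Their entries involving a site with $u_x=1$ remain zero. Let $m[u](\Lambda)$ be the largest of the three operator norms. As in [1], the critical scale $\Lambda_c$ is the scale at which $m$ first reaches a fixed threshold $M$, and the ordering pattern is the corresponding eigenvector.

Our assumptions concern only constant profiles.

**(B) Non-degenerate bulk instability.** For $u=0$ the flow reaches $M$ at $\Lambda_*>\Lambda_0$. At that scale, exactly one eigenvalue of the Fourier-transformed channels has modulus $M$. It is simple and lies at momentum $0$ or $(\pi,\pi)$.

Let $K$ be that channel, with its sign chosen to make the eigenvalue $+M$. For momentum $(\pi,\pi)$ we conjugate $K$ with $(-1)^{x_1+x_2}$. By square symmetry, the eigenvalue branch at momentum $q$ and constant $u$ is

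$$\lambda=M-\kappa|q|^2-\beta(\Lambda-\Lambda_*)-\sigma u+\dots \tag{2}$$

As part of (B) we require $\kappa>0$ and $\beta>0$. We write $d\in\mathbb R^{\mathcal B}$ for the unit eigenvector at $q=0$. For the superconductor, $K=-\mathsf P$ and $d$ is the $d_{x^2-y^2}$ form factor.

**(W) Stable wall.** We have $\sigma>0$, and for every constant $u\in(0,1]$ the flow obeys $m<M$ on $[\Lambda_*,\infty)$.

In case (I), (W) says that the leading eigenvalue falls when $\mu$ is lowered, and that no lower filling is as unstable as the target. This is the situation on the overdoped side of a dome.

*In case (II) at $T=0$, (W) follows from (B).* A constant profile multiplies $H$ by $\theta=(1-u)^2$. The solution of (1) is then $\theta X^{\Lambda/\theta}[0]$, whose norm is below $M$ for $\theta<1$ and $\Lambda\ge\Lambda_*$. Differentiating gives $\sigma=2(M+\beta\Lambda_*)>0$.

### 3.1 Locality of the flow

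Constants $c,C>0$ may depend on the target model, $M$ and $\Lambda_0$, but never on the profile or the system size. For a kernel with blocks $Y_{xy}$ and a function $u$, put

$$|Y|_x=\sum_ye^{\gamma|x-y|}|Y_{xy}|,\qquad \|Y\|_\gamma=\sup_x|Y|_x,\qquad [u]_x=\sup_ze^{-\gamma|x-z|}|u_z|,\qquad Y^\varphi=e^\varphi Ye^{-\varphi}.$$

For real symmetric $Y$ one has $|\langle\Phi,Y\Phi\rangle|\le\sum_x|Y|_x|\Phi_x|^2$. The tools below are standard: Combes–Thomas conjugation, IMS localization and Agmon estimates [15].

**Lemma 1.** *There are $\gamma,u_0>0$ with the following property. Let $u,u'$ be real profiles, or complex ones bounded by $u_0$. If both flows obey $m\le M+2$ on $[\Lambda,\infty)$ and $\Lambda\ge\Lambda_0$, then*

$$\|X[u]\|_{2\gamma}\le C,\qquad |X[u]-X[u']|_x\le C[u-u']_x. \tag{3}$$

*The same bounds hold for $\partial_\Lambda X$.*

*Proof.* If $\varphi$ is bounded and has a small Lipschitz constant $\gamma_0$, then $\|h^\varphi-h\|\le\omega_0/4$. Hence $\|G^\varphi\|\le C/|\omega|$, which gives $|G_{xy}|\le C|\omega|^{-1}e^{-\gamma_0|x-y|}$.

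Now let $\varphi$ have Lipschitz constant $\gamma_1\le\gamma_0/2$. Then $\|L^\varphi-L\|\le C\gamma_1j$. Since $\Pi_aX$ has finite range and bounded entries, also $\|(\Pi_aX)^\varphi-\Pi_aX\|\le C\gamma_1$. By (1), $Y=X^\varphi-X$ satisfies $\|\dot Y\|\le Cj(\gamma_1+\|Y\|)$ as long as $\|Y\|\le1$. For small $\gamma_1$, Gronwall's inequality gives $\|Y\|\le C\gamma_1<1$ throughout. Taking $\varphi_z=\gamma_1\min(|z-y|,|x-y|)$ yields $|X_{xy}|\le Ce^{-\gamma_1|x-y|}$. This is the first bound, with $\gamma=\gamma_1/3$.

For the second bound, let $\rho=[u-u']+\rho_0$ with a constant $\rho_0>0$. Since $\rho_z\le e^{\gamma|x-z|}\rho_x$, the norm $\|Y\|_{(\rho)}=\sup_x|Y|_x/\rho_x$ satisfies

$$\|YZ\|_{(\rho)},\ \|ZY\|_{(\rho)}\le\|Z\|_{2\gamma}\|Y\|_{(\rho)}.$$

In case (I), put $g=(i\omega-V(u))^{-1}$. Then

$$G-G'=(1+Gh^0)(g-g')(1+h^0G'),\qquad |\partial_ug|=\frac{2|1+V|^{3/2}}{|i\omega-V|^2}\le C|\omega|^{-1/2}.$$

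In case (II), use $G-G'=G(h-h')G'$. In both cases $\|G-G'\|_{(\rho)}\le C|\omega|^{-1/2}$. Therefore $\|L-L'\|_{(\rho)}\le Cj$, and the bare interactions differ by at most $C$ in this norm.

Subtracting the two flows, $Y=X[u]-X[u']$ obeys $\|\dot Y\|_{(\rho)}\le Cj(1+\|Y\|_{(\rho)})$. Apply Gronwall's inequality and let $\rho_0\to0$. The bounds on $\partial_\Lambda X$ follow from (1). ∎

Assume (B). From now on $K$ is taken at $\Lambda_*$ unless a scale is indicated. We write $A[u]=M-K[u]$, $K_0=K[0]$ and $A_0=A[0]$.

After decreasing $u_0$, (3) and continuity in $\Lambda$ show that the flow exists down to $\Lambda_*$ for all complex $u$ with $\|u\|_\infty\le u_0$. It depends analytically on $u$. Cauchy's estimate for $z\mapsto K[zu]-K_0$, combined with (3), gives a linear map $K'$ with

$$|K'u|_x\le C[u]_x,\qquad |K[u]-K_0-K'u|_x\le C\|u\|_\infty[u]_x. \tag{4}$$

In particular $K'$ has an exponentially decaying, translation-invariant kernel. On the constant vector $d$ it acts as $-(K'u)d=k*u$, and (2) gives $\langle d,\hat k(0)\rangle=\sigma$.

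**Lemma 2.** *Let $u$ be $s$-soft, and suppose Lemma 1 applies to $u$ and to all constants $u_x$. Let $Y$ be a fixed real linear combination of the channels and their $\Lambda$-derivatives. Let $y(u_x)$ be the top of its spectrum for the constant profile $u_x$. Then, for unit vectors $\Phi$,*

$$\langle\Phi,Y[u]\Phi\rangle\le\sup_{x\in\operatorname{supp}\Phi}y(u_x)+Cs^{2/3},\qquad \sup\operatorname{spec}Y[u]\ge\sup_xy(u_x)-Cs^{2/3}.$$

*Proof.* Take translates $\chi_i$ of a smooth bump of width $\ell$, with $\sum_i\chi_i^2=1$. The operator $Y-\sum_i\chi_iY\chi_i$ has entries $\frac12\sum_i(\chi_i(x)-\chi_i(y))^2Y_{xy}$, so its norm is at most $C\ell^{-2}$. On a patch containing $x$, replacing $u$ by the constant $u_x$ costs at most $Cs\ell$, by (3). With $\ell\approx s^{-1/3}$ this gives the upper bound.

For the constant profile $u_x$, the same identity provides a unit vector in one patch with expectation at least $y(u_x)-C\ell^{-2}$. Translating this vector to $x$ gives the lower bound. ∎

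We also use Finsler's lemma in the following form.

**(F)** Let $Y$ and $Z\ge0$ be continuous families of Hermitian matrices on a compact set, with $Y\ge c$ on $\ker Z$. Then $Y+\tau Z\ge3c/4$ for some $\tau>0$.

Otherwise, violating unit vectors would accumulate as $\tau\to\infty$ at a vector in $\ker Z$ with expectation at most $3c/4$.

## 4 Results

### 4.1 Open boundaries and soft walls – finite size effects

**Theorem 1.**

*(i) For small $s$, every $s$-soft profile satisfies*

$$\Big|m[u](\Lambda)-\sup_xm[u_x](\Lambda)\Big|\le Cs^{2/3}$$

*for $\Lambda\ge\Lambda_0$, as long as one of the two quantities has not exceeded $M+1$. Here $m[u_x]$ refers to the constant profile $u_x$.*

*(ii) Assume (B). Every profile that vanishes on a disc of large radius $r$ has $\Lambda_c\ge\Lambda_*-C/r^2$, whatever its wall.*

*Proof.* (i) Apply Lemma 2 to each channel with both signs. The estimate holds while both quantities are at most $M+2$. Both are continuous in $\Lambda$ and start at zero. Once $Cs^{2/3}<1$, neither can reach $M+2$ before the other exceeds $M+1$.

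(ii) Suppose the flow has not stopped at $\Lambda=\Lambda_*-C_1/r^2$. By (2) and the localization identity, some unit vector supported in the concentric disc of radius $r/2$ has bulk expectation at least $M+(\beta C_1/2-C)/r^2$. By (3), the wall changes this by at most $Ce^{-\gamma r/2}$. For large $C_1$ the expectation exceeds $M$, a contradiction. ∎

Part (i) explains the role of (W). A soft wall passes close to every value $u\in[0,1]$. Suppose one of these constant profiles exceeds $M$ at a scale $\Lambda_1>\Lambda_*$. Then every sufficiently soft finite system has $\Lambda_c\ge\Lambda_1$, however large it is. Apart from borderline cases, (W) is therefore necessary for soft confinements to reproduce the bulk.

The next lemma reduces the remaining analysis to the single scale $\Lambda_*$.

**Lemma 3.** *Assume (B) and (W). There are $s_0,a_0>0$ with the following property. Let $u\ge-s_0$ be $s_0$-soft, and put $a=\inf\operatorname{spec}A[u]$.*

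- *If $|a|\le a_0$, the flow stops in the channel $K$, and $\Lambda_*-\Lambda_c$ lies between $ca$ and $Ca$.*
- *If $a>a_0$, then $\Lambda_c\le\Lambda_*-c$.*

*Proof.* For constants $u\in[0,1]$, the symbol $\hat A(q,u)$ is non-negative. It has a kernel only at $(q,u)=(0,0)$, where the kernel is spanned by $d$ and $\langle d,\partial_\Lambda\hat A\,d\rangle=\beta$. By (F), $\partial_\Lambda\hat A+\tau\hat A\ge3\beta/4$ for some $\tau$.

Continuity and compactness give an interval $I$ around $\Lambda_*$ such that, for all constants $u\in[-s_0,1]$:

- $m\le M-c$ above $I$, and $m\le M+\frac12$ on $I$;
- on $I$, the operator $-K^\Lambda$ and the norms of the other two channels are at most $M-c$;
- on $I$, $\partial_\Lambda A^\Lambda+\tau A^\Lambda\ge2\beta/3$.

After decreasing $s_0$, Theorem 1(i) and Lemma 2 transfer these bounds, with slightly worse constants, to $s_0$-soft profiles.

It follows that $e^{\tau\Lambda}\inf\operatorname{spec}A^\Lambda[u]$ increases on $I$, with difference quotients between two positive constants. Its zero, if there is one in $I$, is $\Lambda_c$. Both claims follow. ∎

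### 4.2 Effects of the trap potential

We now consider profiles with $u\ge0$, whose minimum is at or above the target value. These include harmonic traps and flat discs with smooth walls. Let

$$E(u)=\inf\operatorname{spec}(-\Delta+u)$$

on $\ell^2(\mathbb Z^2)$.

**Theorem 2.** *Assume (B) and (W). For small $s$, every $s$-soft profile $u\ge0$ has $\Lambda_*-\Lambda_c\ge cE(u)$. If $E(u)$ is small, then also $\Lambda_*-\Lambda_c\le CE(u)$.*

*Proof.* Write $\Phi_x=f_xd+\eta_x$ with $\eta_x\perp d$, and put

$$\mathcal E_0=\|\nabla\Phi\|^2+\|\eta\|^2,\qquad \mathcal E=\mathcal E_0+\sum_xu_x|\Phi_x|^2.$$

The minimum of $\mathcal E$ on unit vectors is $E(u)\le1$. By Lemma 3, it suffices to prove $c\mathcal E\le\langle\Phi,A[u]\Phi\rangle\le C\mathcal E$.

Near $q=0$, the lowest eigenvalue of $\hat A_0(q)$ is comparable to $|q|^2$ and its eigenvector is $d+O(q)$. All other spectrum is bounded away from zero. Together with (2) and (W), this gives

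$$c\mathcal E_0\le\langle\Phi,A_0\Phi\rangle\le C\mathcal E_0,\qquad \hat A(q,u)\ge cu\quad\text{for constant }u\in[0,1]. \tag{5}$$

Next, use $|\Phi_x|^2\le2|\Phi_z|^2+2|\Phi_x-\Phi_z|^2$ and $\sum_z|\Phi_{z+n}-\Phi_z|^2\le C|n|^2\|\nabla\Phi\|^2$. For any fixed $\gamma'>0$ they give

$$\sum_{x,z}e^{-\gamma'|x-z|}u_z|\Phi_x|^2\le C\mathcal E. \tag{6}$$

The upper bound follows from (3), (5) and (6).

For the lower bound, suppose first that $u\le u_1$, with $u_1$ small. The term $-\langle\Phi,(K'u)\Phi\rangle$ is a sum over $x,y,z$ of expressions containing $u_z\Phi_x\Phi_y$, with exponentially decaying coefficients. Replacing $\Phi_x$ and $\Phi_y$ by $f_zd$ gives $\sigma\sum_zu_zf_z^2$. By Cauchy–Schwarz, the error is at most

$$C\Big(\sum_z u_z^2f_z^2\Big)^{1/2}\mathcal E_0^{1/2}+Cu_1\mathcal E_0\le C\sqrt{u_1}\,\mathcal E.$$

The remainder in (4) contributes at most $Cu_1\mathcal E$. Since $\sigma>0$, (5) gives $\langle\Phi,A[u]\Phi\rangle\ge c\mathcal E$ for small $u_1$. Fix such a $u_1$.

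For general $u$, choose non-negative Lipschitz functions $\chi_1,\chi_2$ of $u_x$ with $\chi_1^2+\chi_2^2=1$. Take $\chi_1=1$ for $u_x\le u_1/3$ and $\chi_1=0$ for $u_x\ge2u_1/3$. The localization error involves only pairs $x,y$ with $\max(u_x,u_y)>u_1/3$. By (6), it is at most $Cs^2\mathcal E(\Phi)$.

The support of $\chi_1$ is at distance at least $c/s$ from the set where $u>u_1$. By (3) and (6), replacing $u$ by $\min(u,u_1)$ in the expectation of $\chi_1\Phi$ therefore costs at most $Ce^{-c/s}\mathcal E(\Phi)$. To $\chi_2\Phi$ we apply Lemma 2 and (5). Altogether,

$$\langle\Phi,A[u]\Phi\rangle\ge c\,\mathcal E(\chi_1\Phi)+c\|\chi_2\Phi\|^2-Cs^2\mathcal E(\Phi).$$

Finally, $\mathcal E$ is a bounded form and $1-\chi_1\le\chi_2$, so $\mathcal E(\Phi)\le C\mathcal E(\chi_1\Phi)+C\|\chi_2\Phi\|^2$. For small $s$ the lower bound follows. ∎

To evaluate $E(u)$, let $N_\theta$ be the number of sites with $u_x<\theta$, and let $f$ be a unit vector. Either $\sum u f^2\ge\theta/2$, or half the weight of $f$ lies on those sites. In the second case the lattice Ladyzhenskaya inequality gives $\frac14\le N_\theta\|f\|_4^4\le CN_\theta\|\nabla f\|^2$. Together with a trial function on a disc of any radius $\varrho\ge1$, this yields

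$$c\min(\theta,1/N_\theta)\le E(u)\le C\varrho^{-2}+\max_{|x|\le\varrho}u_x.$$

Three consequences follow.

- A harmonic trap lowers the critical scale by an amount of order $\sqrt{a_{\rm trap}}$. This agrees with trap-size scaling at mean-field exponents [6] and with the BCS result [7].
- A flat disc of radius $r$ with a soft wall of fixed width lowers it by an amount of order $r^{-2}$.
- Taking $\theta=1$, **every** sufficiently soft profile $u\ge0$ with $N$ sites has $\Lambda_*-\Lambda_c\ge c/N$.

A faster soft design must therefore have $u<0$ somewhere.

### 4.3 Trap-shaped uniform order

**Theorem 3.** *Assume (B) and (W), and let $s>0$. There is a constant $C_s$ such that, for every $r\ge1$ and $0<\delta<\frac12$, there is an $s$-soft profile with*

$$u_x=0\quad\text{for }|x|\le r,\qquad u_x=1\quad\text{for }|x|\ge r+C_s\log(r/\delta).$$

*Its flow stops in the channel $K$ with a simple leading eigenvalue. The critical scale and the suitably normalized eigenvector satisfy*

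$$|\Lambda_c-\Lambda_*|\le\delta,\qquad |\Phi_x-d|\le\delta\quad\text{for all }|x|\le r.$$

*For envelopes at $T=0$, (B) alone suffices.*

The filling parameter, the critical scale and the ordering pattern are thus correct at the same time. Shifting $\mu$ could also restore $\Lambda_c$, but would change the system being simulated.

*Proof.* Fix a smooth convex function $\Xi$ with $\Xi=0$ on $(-\infty,0]$ and $\Xi'=1$ on $[1,\infty)$. For small $\varepsilon$ and $R\ge\varepsilon^{-2}$, put

$$\varphi(x)=\Xi\big(\varepsilon(|x|-R)\big).$$

This function is $\varepsilon$-Lipschitz and non-decreasing in $|x|$. Its $n$-th derivatives are $O(\varepsilon^n)$ for $n\ge1$. In Steps 1–4, constants are independent of $\varepsilon$ and $R$.

**Step 1: an exact eigenvector on the infinite lattice.** We seek a profile $u$ and a vector $\psi=e^{-\varphi}(d+\zeta)$, with $\zeta$ bounded, such that $A[u]\psi=0$. We tie the profile to the correction by

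$$u_x=\alpha\langle d,\zeta_x\rangle,$$

where $\alpha>0$ is a small constant. The equation becomes

$$F(\zeta):=A[u]^\varphi(d+\zeta)=F(0)+\mathcal L\zeta+\mathcal N(\zeta)=0.$$

With $K_1=K[u]-K_0$, and using $A_0d=0$, the three terms are

$$F(0)=(A_0^\varphi-A_0)d,\qquad \mathcal L\zeta=A_0\zeta+k*u,$$

$$\mathcal N(\zeta)=(A_0^\varphi-A_0)\zeta-(K_1^\varphi-K'u)d-K_1^\varphi\zeta.$$

The convolution $\mathcal L$ has symbol $\hat A_0(q)+\alpha\hat k(q)d^{\mathsf T}$. For $\xi=fd+\eta$ with $\eta\perp d$, (5) gives

$$\operatorname{Re}\langle\xi,\hat{\mathcal L}(q)\xi\rangle\ge c\big(|q|^2|f|^2+|\eta|^2\big)+\alpha\sigma|f|^2-C\alpha\big(|q||f|^2+|f||\eta|\big).$$

For small $\alpha$ this is at least $c\alpha|\xi|^2$. Fix such an $\alpha$. The symbol is then invertible for real $q$ and analytic in a strip. Hence $\mathcal L^{-1}$ has an exponentially decaying kernel.

Take $\varepsilon\le\gamma/2$, so that $|e^{\varphi_x-\varphi_y}-1|\le C\varepsilon e^{2\gamma|x-y|/3}$. From (3), (4) and the fact that $\varphi=0$ for $|x|\le R$,

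$$|F(0)_x|\le C\varepsilon e^{-\gamma(R-|x|)_+/3},\qquad |\mathcal N(\zeta)_x|\le C(\varepsilon+\|\zeta\|_\infty)\sup_ze^{-\gamma|x-z|/3}|\zeta_z|. \tag{7}$$

By analyticity, $\mathcal N$ has Lipschitz constant $C(\varepsilon+r_0)$ on a small ball of radius $r_0$ in $\ell^\infty$. For fixed small $r_0$ and small $\varepsilon$, the map $\zeta\mapsto-\mathcal L^{-1}(F(0)+\mathcal N(\zeta))$ is a contraction of this ball. Its fixed point $\zeta$ is real and satisfies

$$\|\zeta\|_\infty\le C\varepsilon,\qquad \|\zeta-\zeta'\|_\infty\le C\|F(\zeta')\|_\infty\quad\text{for all }\zeta'\text{ in the ball}. \tag{8}$$

Let $\gamma'$ be smaller than both $\gamma/3$ and the decay rate of $\mathcal L^{-1}$. By (7), the finite quantity $Z=\sup_xe^{\gamma'(R-|x|)_+}|\zeta_x|$ obeys $Z\le C\varepsilon+C\varepsilon Z$. Hence

$$|\zeta_x|\le C\varepsilon e^{-\gamma'(R-|x|)_+}. \tag{9}$$

Denote the resulting profile by $u^\infty$.

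**Step 2: the shape of the rim.** We claim that

$$u^\infty=u^{(0)}+O(\varepsilon^3),\qquad u^{(0)}=\frac\kappa\sigma\big(|\nabla\varphi|^2-\Delta\varphi\big), \tag{10}$$

with continuum derivatives.

Normalize the eigenvector $d(q)$ of the branch (2) by $\langle d,d(q)\rangle=1$. Let $d_2(q)$ be its second-order Taylor polynomial. Then $\hat A_0(q)d_2(q)=\kappa|q|^2d+O(|q|^3)$. Taylor's formula and the exponential decay of $A_0$ give

$$e^\varphi A_0\,d_2(-i\nabla)e^{-\varphi}=-\sigma u^{(0)}d+O(\varepsilon^3).$$

Let $\eta^{(0)}\perp d$ solve $\hat A_0(0)\eta^{(0)}=\sigma d-\hat k(0)$. This is possible because the right side is orthogonal to $d$. Put

$$\zeta'=e^\varphi d_2(-i\nabla)e^{-\varphi}-d+u^{(0)}\big(d/\alpha+\eta^{(0)}\big). \tag{11}$$

Then $\zeta'=O(\varepsilon)$ and $\alpha\langle d,\zeta'\rangle=u^{(0)}$. Since $u^{(0)}=O(\varepsilon^2)$ and $\nabla u^{(0)}=O(\varepsilon^3)$, (4) gives

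$$F(\zeta')=u^{(0)}\big[-\sigma d+\hat A_0(0)\eta^{(0)}+\hat k(0)\big]+O(\varepsilon^3)=O(\varepsilon^3).$$

Now (8) proves (10). In particular, $u^\infty=\kappa\varepsilon^2/\sigma+O(\varepsilon^3)$ for $|x|\ge R+1/\varepsilon$.

**Step 3: $\psi$ is the leading eigenvector.** The kernel has no definite sign, so Perron–Frobenius theory does not apply. We prove a coercivity bound instead.

Any finitely supported real $\Phi$ can be written uniquely as $\Phi_x=f_x\psi_x+\eta_x$, with $\eta_x\perp d$. Define the edge field $p_{x,i}=e^{-\varphi_x}(f_{x+e_i}-f_x)$. We claim that

$$Q(\Phi):=\langle\Phi,A[u^\infty]\Phi\rangle\ge c\big(\|p\|^2+\|\eta\|^2\big). \tag{12}$$

Write $A=A[u^\infty]$. Since $A$ is symmetric and $A\psi=0$,

$$Q=-\tfrac12\sum_{x,y}\langle\psi_x,A_{xy}\psi_y\rangle(f_y-f_x)^2+2\sum_{x,y}\langle\eta_x,A_{xy}\psi_y\rangle(f_y-f_x)+\langle\eta,A\eta\rangle.$$

For each $z$, fix a shortest lattice path from $0$ to $z$. Let $(S_zp)_x$ be the signed sum of $p$ along this path translated to $x$. As functions of $x$, the quantities $e^{-\varphi_x}(f_{x+z}-f_x)$ and $(S_zp)_x$ differ in $\ell^2$ by at most $C\varepsilon|z|^2e^{\varepsilon|z|}\|p\|$. We also have $\|\zeta\|_\infty+\|A-A_0\|_\gamma\le C\varepsilon$. Therefore

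$$Q=Q_0(p,\eta)+O(\varepsilon)\big(\|p\|^2+\|\eta\|^2\big),$$

where, with $A_z=(A_0)_{x,x+z}$,

$$Q_0(p,\eta)=-\tfrac12\sum_z\langle d,A_zd\rangle\|S_zp\|^2+2\sum_{x,z}\langle\eta_x,A_zd\rangle(S_zp)_x+\langle\eta,A_0\eta\rangle.$$

The form $Q_0$ is translation invariant. Its symbol is continuous and Hermitian, and is real at $q=0$.

For a true gradient, the same algebra with $\varphi=0$ gives $Q_0(\nabla f,\eta)=\langle fd+\eta,A_0(fd+\eta)\rangle$. By (5), for $q\ne0$ the symbol is therefore at least $c$ on the kernel of the lattice curl, which consists of the gradients.

Now let $q\to0$ along a real direction $n$. This gives $\hat Q_0(0)\ge c$ on all vectors $(p,\eta)$ with $p$ parallel to $n$. These include every real vector, for a suitable $n$. Since $\hat Q_0(0)$ is real symmetric, $\hat Q_0(0)\ge c$ on the whole space. So (F) applies on the entire Brillouin zone and gives

$$Q_0(p,\eta)+\tau\|\operatorname{curl}p\|^2\ge\tfrac{3c}4\big(\|p\|^2+\|\eta\|^2\big).$$

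Our field $p=e^{-\varphi}\nabla f$ satisfies $\|\operatorname{curl}p\|\le C\varepsilon\|p\|$. This proves (12) for small $\varepsilon$.

**Step 4: closing the wall.** Let $w\ge\varepsilon^{-4}$ and $R=r+w$. Define the final profile by

$$u_x=\begin{cases}0,&|x|\le r,\\ \min\{1,\ u^\infty_x+\varepsilon^4(|x|-R-w)_+\},&|x|>r.\end{cases} \tag{13}$$

By (10), this profile is $C\varepsilon^2$-soft and at least $-C\varepsilon^2$. It equals $1$ for $|x|\ge R+2w$. We require $C\varepsilon^2\le\min(s,s_0)$, so that Lemma 3 applies.

Compare $u$ with the $\varepsilon^4$-soft profile

$$u^\flat_x=\min\{1,\ \kappa\varepsilon^2/\sigma+\varepsilon^4(|x|-R-w)_+\}.$$

The difference is $O(\varepsilon^3)$ for $|x|\ge R+1/\varepsilon$ and $O(\varepsilon^2)$ elsewhere. Put $R_1=R+2/\varepsilon$. For $\Phi$ supported in $|x|>R_1$, the bounds (3), (5) and Lemma 2 give

$$\langle\Phi,A[u]\Phi\rangle\ge\big(c\varepsilon^2-C\varepsilon^{8/3}-C\varepsilon^3\big)\|\Phi\|^2\ge c'\varepsilon^2\|\Phi\|^2. \tag{14}$$

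Now fix $\varepsilon$. From here on, constants may depend on it, and $w$ is large.

**Step 5: the finite system.** By (3), (9) and (13),

$$|A[u]-A[u^\infty]|_x\le C\big(e^{-\gamma'w}+e^{-\gamma(R+w-|x|)_+}\big). \tag{15}$$

Use $\psi$ as a trial vector. It has $\|\psi\|^2\ge cR^2$ and decays exponentially beyond $R$. Hence $a=\inf\operatorname{spec}A[u]\le Ce^{-cw}$.

Let $\Phi$ be a unit eigenvector for $a$. It is supported in the finite lattice, so in $|x|\le3R$. Put $\Theta_x=e^{c_1(|x|-R_1)_+}-1$. The eigenvalue equation gives

$$\langle\Theta\Phi,(A[u]-a)\Theta\Phi\rangle=\tfrac12\sum_{x,y}(\Theta_x-\Theta_y)^2\langle\Phi_x,K[u]_{xy}\Phi_y\rangle\le Cc_1^2\big(1+\|\Theta\Phi\|^2\big).$$

By (14), the left side is at least $\frac12c'\varepsilon^2\|\Theta\Phi\|^2$. For a small constant $c_1$ we obtain $\|\Theta\Phi\|\le1$. Thus $\Phi$ has weight at most $Ce^{-cw}$ in $|x|\ge R+w/2$. Now (12) and (15) give

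$$0\le Q(\Phi)\le a+Ce^{-cw}.$$

Hence $|a|\le Ce^{-cw}$. By Lemma 3, the flow stops in $K$ and $|\Lambda_c-\Lambda_*|\le Ce^{-cw}$.

It follows that $\|A^{\Lambda_c}[u]-A[u]\|_\gamma\le Ce^{-cw}$. The preceding argument therefore also applies to any unit vector $\Phi$ in the kernel of $A^{\Lambda_c}[u]$. With (12), it gives $\|p\|+\|\eta\|\le Ce^{-cw}$.

Join $0$ to $x$ by a shortest lattice path. Along it $\varphi\le\varphi_x$, so $e^{-\varphi_x}|f_x-f_0|\le C|x|^{1/2}\|p\|$. Therefore

$$|\Phi_x-f_0\psi_x|\le CR^{1/2}e^{-cw}\qquad\text{for }|x|\le3R.$$

Choose $w=C_1\log(r/\delta)$ with $C_1$ large. Then $\|\Phi\|=1$ forces $|f_0|\ge c/R$. This holds for every unit vector in the leading eigenspace, and $f_0$ is linear in $\Phi$, so that space is one-dimensional. For $|x|\le r$, (9) now gives

$$|\Phi_x/f_0-d|\le Ce^{-\gamma'w}+CR^{3/2}e^{-cw}\le\delta.$$

Likewise $|\Lambda_c-\Lambda_*|\le\delta$. The lattice ends at radius $r+3w$. ∎

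### 4.4 Relation to the experimental trap

The trap modelled on [2] in Ref. [1] rises monotonically from a flat disc. Softening such a wall leaves an error of at least $c/N$, by Theorem 2. Equation (10) shows what is missing. In the rim, the required profile is

$$u=\frac{\kappa\varepsilon^2}\sigma\big(\Xi'^2-\Xi''\big)+O(\varepsilon^3).$$

It is negative where $\Xi''>\Xi'^2$, at the inner edge of the rim, and positive further out. In case (I), $V\approx2u$, so this is a shallow circular moat followed by a low shelf. In case (II) it is a slight overshoot of the energy scale. The leading shape does not depend on $r$ and requires only the bulk ratio $\kappa/\sigma$. Exponential accuracy requires the corrections given by the convergent iteration of Step 1.

The construction also locates the $s$-wave admixture reported in [1]. For $d_{x^2-y^2}$ pairing, square symmetry makes the on-site component of $d_2(q)$ proportional to $q_1^2-q_2^2$. The vectors $d$ and $\eta^{(0)}$ have no on-site component. By (8) and (11), the on-site component of $\psi$ is therefore

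$$\text{const}\cdot(\partial_1^2-\partial_2^2)e^{-\varphi}+O(\varepsilon^3e^{-\varphi}).$$

This is the mixed-gradient mechanism known from Ginzburg–Landau theory [16], here obtained from the flow. The admixture is driven by anisotropic curvature of the envelope $e^{-\varphi}$. In the compensated trap it is at most $\delta$ on the whole disc $|x|\le r$. At fixed $\delta$, that disc contains a fraction $1-O(\log r/r)$ of all sites.

## 5 Conclusions

We determined how the real-space TUFRG of a confined Hubbard model approaches the thermodynamic limit. Under (B) and (W), ordinary soft traps converge no faster than $1/N$. A shallow compensating rim makes the convergence exponential and produces the uniform bulk pattern on almost the entire lattice. For $d$-wave pairing, the distortion of the critical scale and the central $s$-wave admixture found in [1] can therefore both be removed by the design of the confinement.

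The scope of these results is limited in three ways.

- They are theorems about the truncated flow used in [1], not about the exact many-body problem.
- Condition (B), and condition (W) for potentials or at $T>0$, are properties of the homogeneous flow that we have not checked at specific values of $U$ and $t'$. Incommensurate or degenerate instabilities are not covered, nor are potential traps at the very top of a dome, where $\sigma=0$.
- We have not evaluated the constants, which may be large when $\Lambda_*$ is small. We make no quantitative claim at the radii simulated in [1].

The natural next steps are to compute the rim at those radii and to include the self-energy in the flow.

## References

[1] J. B. Hauck, C. Honerkamp and D. M. Kennes, arXiv:2102.08671.

[2] A. Mazurenko et al., Nature 545, 462 (2017).

[3] M. Xu et al., Nature 642, 909 (2025).

[4] J. B. Hauck, C. Honerkamp, S. Achilles and D. M. Kennes, arXiv:2008.13667.

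[5] J. Lichtenstein et al., Comput. Phys. Commun. 213, 100 (2017); J. B. Hauck and D. M. Kennes, arXiv:2201.06299.

[6] M. Campostrini and E. Vicari, arXiv:0903.5153.

[7] R. L. Frank, C. Hainzl, R. Seiringer and J. P. Solovej, arXiv:1410.2352; R. L. Frank and C. Hainzl, arXiv:1809.08667; A. Deuchert, C. Hainzl and M. Maier, arXiv:2210.09356.

[8] C. Hainzl, B. Roos and R. Seiringer, arXiv:2201.08090; B. Roos and R. Seiringer, arXiv:2306.05824.

[9] M. Vekić and S. R. White, Phys. Rev. Lett. 71, 4283 (1993).

[10] A. Gendiar, R. Krcmar and T. Nishino, Prog. Theor. Phys. 122, 953 (2009).

[11] H. Katsura, arXiv:1104.1721; I. Maruyama, H. Katsura and T. Hikihara, arXiv:1108.2973.

[12] M. Kawano and C. Hotta, arXiv:2304.08200.

[13] P. K. Jena, H. Sable and K. Suthar, arXiv:2612.30618.

[14] P. G. de Gennes, Rev. Mod. Phys. 36, 225 (1964); T. C. Lubensky and M. H. Rubin, Phys. Rev. B 12, 3885 (1975).

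[15] J. M. Combes and L. Thomas, Commun. Math. Phys. 34, 251 (1973); H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987); S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982).

[16] Y. Ren, J.-H. Xu and C. S. Ting, Phys. Rev. Lett. 74, 3680 (1995); A. J. Berlinsky et al., arXiv:cond-mat/9503037.
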